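\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{On the characterization of classical function spaces\\ among the pointfree ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Riesz spaces $\CC(L)$ of continuous real functions on frames can be recognized by a condition on sequences of elements. For the spaces $\CC(X)$ of continuous real functions on topological spaces, an internal characterization has been sought since the 1940s. We determine how simple such a characterization can be. Being isomorphic to some $\CC(X)$, as a lattice, a Riesz space or a ring, is a $\Pi^1_2$ property. We prove in ZFC that it is not a $\Sigma^1_2$ property, even among the pointfree function spaces with enough real points, and even if infinitary formulas of any nonmeasurable length are allowed. In particular, no combination of conditions like Dedekind completeness, lateral completeness and the existence of enough real maximal ideals characterizes $\CC(X)$. For formulas of unrestricted length the problem turns into a large cardinal axiom: for a regular uncountable cardinal $\kappa$, the spaces $\CC(X)$ are the models of a sentence of $\LL_{\infty\kappa}$ if and only if $\kappa$ is $\omega_1$-strongly compact, and this happens if and only if the category of realcompact spaces is dual to a locally $\kappa$-presentable category.
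\end{abstract}

\section*{Introduction}

Passing from spaces to frames enlarges the supply of function spaces. Every $\CC(X)$ is the Riesz space $\CC(L)$ of continuous real functions on a frame $L$, but not conversely, and natural constructions lead out of the smaller class. For instance, Mozo Carollo \cite{MC} identifies the universal completion of $\CC(L)$, for completely regular $L$, with $\CC(\mathfrak{B}(L))$, where $\mathfrak{B}(L)$ is the Booleanization of $L$. This frame may have no points even when $L$ is a topology. The present paper is concerned with the boundary between the two classes: what does it take to recognize, from the algebraic structure alone, that a function space is a $\CC(X)$?

This is the characterization problem for $\CC(X)$. For compact $X$ it was solved by Kakutani, the Kreins, Stone and Yosida: the Riesz spaces in question are the Archimedean ones that have a strong unit and are uniformly complete. The version for lattices, posed by Birkhoff and Kaplansky, was solved by Heider, Pinsker, and Anderson and Blair; see \cite{AB1}. The compact case even has an equational description with one operation of countable arity \cite{MR}. The pointfree case also has a satisfactory answer, since by a theorem of Madden and Vermeer \cite{MV} the algebras $\CC(L)$ are the ones closed under Isbell's countable composition \cite{Is}. For arbitrary spaces $X$ many characterizations have been proposed, from those of Anderson and Blair \cite{AB2} and Henriksen and Johnson \cite{HJ} to those of Hu\v{s}ek and Pulgar\'{\i}n \cite{HP}, where the history can be found. None has the simplicity of the compact or the pointfree case. We show that this is unavoidable.

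The word ``internal'' has no agreed definition, so we measure a characterization by its quantifiers over subsets and relations. Uniform completeness needs none, as it speaks of sequences. Dedekind and lateral completeness need one universal quantifier, so they are $\Pi^1_1$. The existence of enough real maximal ideals, or of a compatible multiplication, needs one existential quantifier, so it is $\Sigma^1_1$. Every Boolean combination of such conditions can be written with the prefix $\exists\forall$, that is, it is $\Sigma^1_2$. At the other extreme lies the tautological characterization: the canonical map into the continuous functions on the real spectrum is bijective. In Section 2 we check that this one has the prefix $\forall\exists$, that is, it is $\Pi^1_2$.

Our main result, Theorem \ref{main}, says that the prefix of the tautological characterization cannot be improved: \emph{no $\Sigma^1_2$ sentence characterizes the spaces $\CC(X)$}. This holds for lattices, lattice-ordered groups, Riesz spaces and rings alike. It holds even if the algebra is already known to be a $\CC(L)$ with enough real points, and even if the sentence has any infinite length below the first measurable cardinal. The core of the proof is in Section 3. There we attach to each inverse system of sets over a suitable tree a pointfree function space which is a $\CC(X)$ exactly when the system has a thread along every branch. In Section 4 we use this to encode arbitrary $\Pi^1_2$ statements, and then diagonalize.

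In Section 5 we remove the bound on length, and find that the restriction to nonmeasurable cardinals cannot simply be dropped. For a regular uncountable $\kappa$, the spaces $\CC(X)$ can be axiomatized by conditions on fewer than $\kappa$ elements at a time if and only if $\kappa$ is $\omega_1$-strongly compact (Theorem \ref{large}). The same hypothesis is necessary and sufficient for realcompact spaces to be dual to some locally $\kappa$-presentable category, whatever functor is used.

The closest earlier work that we know on the logical side is Wehrung's on classes of lattices with no infinitary axiomatization \cite{We}, and the characterizations of $\omega_1$-strong compactness through abelian groups and products of Lindel\"of spaces in \cite{EA,BM,Us}. The classical devices that we borrow are credited where they are used.

\section{Background}

\subsection{Notation}
We work in ZFC. The characteristic function of a set $G$ is denoted by $\chi_G$. For rings of continuous functions we refer to \cite{GJ}. A space is \emph{realcompact} if it is homeomorphic to a closed subspace of a power of $\R$. A poset is \emph{$\kappa$-directed} if each subset of cardinality less than $\kappa$ has an upper bound.

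Throughout, $\tau$ is a fixed set of continuous finitary operations on $\R$ which contains $\vee$ and $\wedge$. Suitable choices give the signatures of lattices, lattice-ordered groups, Riesz spaces and $f$-rings, with or without a distinguished unit. Each $\CC(X)$ is a $\tau$-algebra under the pointwise operations. We call a $\tau$-algebra \emph{classical} if it is isomorphic to some $\CC(X)$. As usual, it makes no difference whether $X$ is arbitrary, Tychonoff or realcompact.

\subsection{Function algebras}
A \emph{function algebra} on a set $X$ is a nonempty $A\subseteq\R^X$ with the following property: if $f=(f_n)_{n\in\N}$ is a sequence in $A$ and $u$ is a continuous real function on the subspace $f[X]$ of $\R^\N$, then $u\circ f\in A$. Such an $A$ is a $\tau$-algebra and a uniformly closed ring. It contains the constants, and it contains $1/f$ for each $f\in A$ without zeros. Every $\CC(X)$ is a function algebra, and so is an $\omega_1$-directed union of function algebras on $X$.

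A function algebra is closed under countable composition, so it is isomorphic to $\CC(L)$ for a regular Lindel\"of frame $L$ \cite{Is,MV}. We need this fact only to interpret our results. Its positive elements are its squares, so its lattice operations are first-order definable from its ring operations. For this reason our results for $\tau=\{+,\cdot,\vee,\wedge\}$ apply to plain rings as well.

The \emph{real spectrum} $\upsilon A\subseteq\R^A$ consists of the maps $\xi\colon A\to\R$ that agree, on each countable subset of $A$, with evaluation at some point of $X$. These maps preserve the constants and all continuous finitary operations. We write $\hat f(\xi)=\xi(f)$.

\begin{remarks}\label{basic}
(1) The evaluation map $e\colon X\to\upsilon A$ has dense range. If $A=\CC(X)$ then $e$ is continuous, so each $F\in\CC(\upsilon A)$ equals $\hat f$ for $f=F\circ e$. Thus $f\mapsto\hat f$ is an isomorphism of $\CC(X)$ onto $\CC(\upsilon A)$.

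(2) Let $p\colon X\to I$ be a map such that $\chi_{p^{-1}D}\in A$ for all $D\subseteq I$. For each $\xi\in\upsilon A$, the family $\{D\mid\xi(\chi_{p^{-1}D})=1\}$ agrees with a principal ultrafilter on any countably many sets. Hence it is a countably complete ultrafilter on $I$.
\end{remarks}

\subsection{Languages}
The language $\LL_{\lambda\kappa}$ allows conjunctions and disjunctions of fewer than $\lambda$ formulas and quantification over strings of fewer than $\kappa$ elements. In $\LL_{\infty\kappa}$ any set of formulas may be conjoined; see \cite{Di}.

Let $\theta$ be a regular uncountable cardinal. A \emph{$\Sigma^1_2(\theta)$ sentence} is an expression
\[
\exists\bar R\;\forall\bar R'\;\psi,
\]
where $\bar R$ and $\bar R'$ are strings of fewer than $\theta$ relation variables, each of arity less than $\theta$, and $\psi$ is a sentence of $\LL_{\theta\theta}$ in these variables and the symbols of $\tau$. A \emph{$\Pi^1_2(\theta)$ sentence} has the prefix $\forall\bar R\,\exists\bar R'$ instead. Ordinary $\Sigma^1_2$ sentences of second-order logic are $\Sigma^1_2(\omega_1)$. By the axiom of choice, a quantifier over elements can be moved inside a quantifier over relations at the cost of raising arities. Both classes are therefore closed under quantification over fewer than $\theta$ elements. They are also closed under conjunctions and disjunctions of fewer than $\theta$ formulas.

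\subsection{Large cardinals}
A cardinal is \emph{nonmeasurable} if every countably complete ultrafilter on it is principal. Either all cardinals are nonmeasurable, or the nonmeasurable ones are those below the first measurable cardinal, which is strongly inaccessible \cite[Chapter 10]{Je}.

An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every proper $\kappa$-complete filter on any set extends to a countably complete ultrafilter \cite{BM}. Strongly compact cardinals have this property, and it passes to larger cardinals. It implies that there is a measurable cardinal $\le\kappa$. We shall use once the following theorem of Usuba \cite[Theorem 1.2]{Us}: $\kappa$ is $\omega_1$-strongly compact if and only if every regular $\lambda\ge\kappa$ carries a countably complete ultrafilter all of whose members have cardinality $\lambda$.

\section{Lattice homomorphisms and the real spectrum}

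In this section we obtain the upper bound for the characterization problem, and a test for showing that a function algebra is not classical. Both rest on a localization lemma in the tradition of Kaplansky \cite{Ka} and Shirota \cite{Sh}. We prove it in full because we need it for algebras that are not classical.

\begin{lemma}\label{local}
Let $A$ be a function algebra on $X$ and let $\varphi\colon A\to\R$ be a lattice homomorphism that is not bounded above. There is a $\xi\in\upsilon A$ such that $\xi(f)<\xi(g)$ implies $\varphi(f)\le\varphi(g)$.
\end{lemma}

\begin{proof}
Let $K$ be the closure of the range of the evaluation map $e\colon X\to[-\infty,\infty]^A$. By the Stone--Weierstrass theorem, $u\circ e\in A$ for every $u\in\CC(K)$. Call an open $O\subseteq K$ \emph{negligible} if $\varphi(f)=\varphi(g)$ whenever $f=g$ outside $e^{-1}O$.

Of two open sets $O_1,O_2$ with disjoint closures, one is negligible. Otherwise there are $f_i,g_i\in A$, equal outside $e^{-1}O_i$, with $\varphi(f_i)<\varphi(g_i)$. Urysohn's lemma gives a $k\in A$ equal to $g_1$ on $e^{-1}O_1$ and to $f_2$ on $e^{-1}O_2$. From $g_1\le f_1\vee k$ and $g_2\wedge k\le f_2$ we get $\varphi(g_1)\le\varphi(k)\le\varphi(f_2)$. By symmetry $\varphi(g_2)\le\varphi(f_1)$, which is absurd. So the union $N$ of the negligible sets omits at most one point of $K$.

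Suppose that $f=g$ outside $e^{-1}C$ for a compact $C\subseteq N$. Take $u_1,\dots,u_n\in\CC(K)$, each vanishing outside a negligible set, with sum $1$ on $C$. Then $\varphi$ takes the same value at all the functions $f+(g-f)\sum_{i\le j}u_i\circ e$, $0\le j\le n$, so $\varphi(f)=\varphi(g)$. Since $\varphi$ is not constant, $N$ omits exactly one point $\xi$. Comparing $f$ with $f\wedge g$, we obtain
\begin{equation}\label{germ}
f\le g\text{ on }e^{-1}O\text{ for some open }O\ni\xi\quad\Longrightarrow\quad\varphi(f)\le\varphi(g).
\end{equation}

It remains to show that $\xi\in\upsilon A$. Suppose that $\xi(f)=\pm\infty$ for some $f$. Choose $h_n\ge0$ with $\varphi(h_n)\ge n$. The function
\[
h=\sum_n h_n\cdot\bigl((|f|-n)^+\wedge1\bigr)
\]
belongs to $A$, and $h\ge h_n$ wherever $|f|>n+1$. By \eqref{germ}, $\varphi(h)\ge n$ for all $n$, which is impossible. Hence $\xi\in\R^A$. Now let $(f_n)$ be a sequence in $A$ and put $g=\sum_n2^{-n}(|f_n-\xi(f_n)|\wedge1)$. Then $\xi(g)=0$. If $g$ had no zero in $X$, we would have $1/g\in A$ and $\xi(1/g)=\infty$. So $g$ has a zero, and evaluation there agrees with $\xi$ on all the $f_n$.
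\end{proof}

For any $\tau$-algebra $A$ and any family $a=(a_q)_{q\in\Q}$ in $A$, let $H(A,a)$ be the set of $\tau$-homomorphisms $\xi\colon A\to\R$ with $\xi(a_q)=q$ for all $q$. It is closed in $\R^A$, hence realcompact. If $A$ is a function algebra and $a_q$ is the constant $q$, then Lemma \ref{local} gives
\begin{equation}\label{spec}
H(A,a)=\upsilon A,
\end{equation}
because $q<\xi(f)<r$ implies $q\le\varphi(f)\le r$ for $\varphi\in H(A,a)$ and the corresponding $\xi$.

\begin{proposition}\label{upper}
A $\tau$-algebra $A$ is classical if and only if, for some family $a=(a_q)_{q\in\Q}$,
\begin{enumerate}[\rm(a)]
\item $H(A,a)$ separates the elements of $A$, and
\item every continuous real function on $H(A,a)$ is of the form $\hat f$ with $f\in A$.
\end{enumerate}
This is expressed by a $\Pi^1_2(\theta)$ sentence for every regular uncountable $\theta>|\tau|$.
\end{proposition}

\begin{proof}
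The conditions say that $f\mapsto\hat f$ is an isomorphism onto $\CC(H(A,a))$. They are necessary by \eqref{spec} and Remarks \ref{basic}\,(1).

A map $\xi\colon A\to\R$ is coded by the countably many sets $\{f\mid\xi(f)<q\}$, and ``$\xi\in H(A,a)$'' is an $\LL_{\theta\theta}$ condition on the code. So (a) has the form $\forall f,g\,\exists\xi$. A basic open set $O\subseteq\R^A$ is named by finitely many elements of $A$ and finitely many rationals. Hence a set $R$ of pairs $(O,I)$, with $I$ a compact rational interval, is coded by countably many finitary relations. Put $R(\xi)=\{I\mid(O,I)\in R\text{ for some }O\ni\xi\}$. Call $R$ \emph{good at $\xi$} if the members of $R(\xi)$ meet pairwise and include arbitrarily short intervals. If $R$ is good at every $\xi\in H(A,a)$, the common point of $R(\xi)$ depends continuously on $\xi$, and every continuous function arises in this way. Thus, with $\xi$ and $\eta$ ranging over $H(A,a)$, condition (b) reads
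\[
\forall R\,\Bigl[\exists\xi\,(R\text{ is not good at }\xi)\ \vee\ \exists f\,\forall\eta\,\bigl(\eta(f)\in{\textstyle\bigcap}R(\eta)\bigr)\Bigr].
\]
Moving the quantifiers over elements inside, including $\exists a$, leaves a $\Pi^1_2(\theta)$ sentence.
\end{proof}

Let $A$ be a function algebra on $X$. We say that $G\subseteq X$ is \emph{locally in $A$} if for each $\xi\in\upsilon A$ there is an $N\subseteq X$ such that $\chi_N,\chi_{N\cap G}\in A$ and $\xi(\chi_N)=1$.

\begin{proposition}\label{glue}
If a function algebra $A$ is isomorphic as a lattice to some $\CC(Z)$, and $G$ is locally in $A$, then $\chi_G\in A$.
\end{proposition}

\begin{proof}
Let $\Phi\colon A\to\CC(Z)$ be a lattice isomorphism. After a translation we may assume that $\Phi(0)=0$. Let $P_0$ and $P_1$ be the sets of nonnegative members of $A$ that vanish outside $G$ and on $G$, respectively. Let $W_j$ be the union of the cozero sets of the functions $\Phi(f)$, $f\in P_j$. The open sets $W_0$ and $W_1$ are disjoint.

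They also cover $Z$. Given $z\in Z$, apply Lemma \ref{local} to $\varphi(f)=\Phi(f)(z)$, and choose $N$ for the resulting $\xi$. One of the functions $\chi_{N\cap G}\in P_0$ and $\chi_{N\setminus G}\in P_1$, call it $u$, has $\xi(u)=1$. For a positive integer $n>\xi(\Phi^{-1}(1))$ the lemma gives $\Phi(nu)(z)\ge1$. So $z\in W_0\cup W_1$.

We may therefore define $e_j=\Phi^{-1}(\Phi(1)\chi_{W_j})\ge0$. Then $e_0\vee e_1=1$, and $e_j$ is disjoint from every member of $P_{1-j}$. Applying the hypothesis on $G$ to evaluations shows that each point of $G$ is in the cozero set of a member of $P_0$, and each point outside $G$ is in that of a member of $P_1$. Hence $e_1$ vanishes on $G$ and $e_0$ vanishes outside $G$. It follows that $e_0=\chi_G$.
\end{proof}

\section{The function algebra of a system over a tree}\label{trees}

In this section $\theta$ is a regular uncountable nonmeasurable cardinal and $T$ is a tree of height $\theta$, possibly with many roots. The set of nodes of level at most $\alpha$ is denoted by $T_{\le\alpha}$. A \emph{path} is a downward closed chain, possibly empty, and a \emph{branch} is a path that meets every level. We assume that every path which is not a branch has an upper bound in $T$.

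A \emph{system} $Y$ over $T$ consists of nonempty sets $Y_s$, $s\in T$, of nonmeasurable cardinality, and maps $\pi_{ts}\colon Y_t\to Y_s$ for $s\le t$, with $\pi_{ss}=\mathrm{id}$ and $\pi_{ts}\pi_{ut}=\pi_{us}$. A \emph{thread} along a chain $c$ is a family $(y_s)\in\prod_{s\in c}Y_s$ with $\pi_{ts}(y_t)=y_s$ for all $s\le t$ in $c$. Every path with an upper bound carries a thread, but a branch need not. We shall construct a function algebra $A(Y)$ with the following property.

\begin{theorem}\label{coding}
If every branch of $T$ carries a thread of $Y$, then $A(Y)=\CC(X)$ for a Tychonoff space $X$. Otherwise $A(Y)$ is not isomorphic to any $\CC(Z)$, even as a lattice.
\end{theorem}

The space $X$ will be fibred over the compact space of paths. The fibres are obtained by linearizing the sets of threads. This makes each of them either empty or dense in a Cantor cube, and density is what gives control of all continuous functions on $X$.

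\subsection{Extending threads}
We first modify $Y$ by a variant of Henkin's construction \cite{He}. Let $Y'_s$ be the set of all $y\in\prod_{t\le s}Y_t$ such that $\{t\mid t\le s\}$ is a finite union of intervals along each of which $y$ is a thread. With the restriction maps, $Y'$ is a system over $T$.

\begin{lemma}\label{henkin}
A path $c$ carries a thread of $Y'$ if and only if it carries a thread of $Y$. In that case every element of $Y'_s$, $s\in c$, lies on a thread of $Y'$ along $c$.
\end{lemma}

\begin{proof}
Given a thread of $Y$ along $c$, any $y\in Y'_s$ can be continued above $s$ by the values of that thread. This yields a thread of $Y'$ through $y$.

For the converse we may assume that $c$ is a branch. A thread of $Y'$ amounts to a family $(y_t)_{t\in c}$ whose restriction to $\{t\mid t\le s\}$ is in $Y'_s$ for each $s\in c$. If it is not a thread along any final segment of $c$, there are $s_0<t_0<s_1<t_1<\cdots$ in $c$ with $\pi_{t_ns_n}(y_{t_n})\ne y_{s_n}$. These nodes have an upper bound $s\in c$, contrary to the definition of $Y'_s$. So we have a thread along a final segment, and it extends downwards.
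\end{proof}

We replace $Y$ by $Y'$ and drop the prime. Thus threads along a path, if there are any, pass through every element. In particular all the maps $\pi_{ts}$ are onto.

\subsection{Linearization}
Let $\F=\{0,1\}$ be the field with two elements. A linear functional on $\F^E$ is \emph{finite} if it is the sum of the evaluations at the points of a finite subset of $E$. This subset is unique, and we call it the \emph{support}. The next lemma is a version of the Mackey--Ulam theorem.

\begin{lemma}\label{ulam}
Let $|E|$ be nonmeasurable. A linear functional $v$ on $\F^E$ that agrees with a finite functional on each countable subset of $\F^E$ is finite.
\end{lemma}

\begin{proof}
Identify $\F^E$ with the power set of $E$. By hypothesis, if the sets $E_n$ are pairwise disjoint, then $v(E_n)=0$ for almost all $n$ and $v(\bigcup E_n)=\sum v(E_n)$. Call a set \emph{null} if $v$ vanishes on all its subsets. The null sets form a $\sigma$-ideal, and there is no infinite disjoint family of non-null sets. So the quotient Boolean algebra is finite. Each of its atoms determines a countably complete ultrafilter on $E$, which is principal. Hence some cofinite set is null, and $v$ is finite.
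\end{proof}

Put $D_s=\F^{Y_s}$. For $s\le t$, composition with $\pi_{ts}$ is injective, and we use it to regard $D_s$ as a subspace of $D_t$. By recursion on levels choose $B_s\subseteq D_s$ so that the constant $1$ and the members of the sets $B_t$, $t\le s$, form a basis of $D_s$ without repetitions. Let $B$ be the disjoint union of all the $B_s$.

Each $w\in\F^B$ determines a linear functional $w_s$ on $D_s$ by $w_s(1)=1$ and $w_s(d)=w(d)$ for $d\in B_t$, $t\le s$. Note that $w_t$ extends $w_s$ when $s\le t$. For a path $c$ let
\[
W_c=\{w\in\F^B\mid w_s\text{ is finite for all }s\in c\}.
\]
For a finite partial function $\sigma$ from $B$ to $\F$, let $[\sigma]$ be the basic open set of its extensions in $\F^B$.

\begin{lemma}\label{dense}
If the path $c$ carries a thread, then $W_c$ is dense in $\F^B$. Otherwise $W_c$ is empty.
\end{lemma}

\begin{proof}
Suppose that $c$ carries a thread. We may assume that $c\ne\emptyset$. Given $\sigma$, let $d_1,\dots,d_n$ be the members of its domain that lie in $\bigcup_{t\in c}B_t$, and choose $s\in c$ so that they lie in $\bigcup_{t\le s}B_t$. The functions $1,d_1,\dots,d_n$ on $Y_s$ are linearly independent, so the vectors $(1,d_1(y),\dots,d_n(y))$, $y\in Y_s$, span $\F^{n+1}$. Choose $y^1,\dots,y^k$ whose vectors add up to $(1,\sigma(d_1),\dots,\sigma(d_n))$, and extend each $y^i$ to a thread $(y^i_t)_{t\in c}$. Put $w(d)=\sum_id(y^i_t)$ for $d\in B_t$, $t\in c$, and define $w$ elsewhere so that it extends $\sigma$. For $t\in c$, the functional $w_t$ agrees on a basis with the sum of the evaluations at the $y^i_t$. Hence $w\in W_c\cap[\sigma]$.

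A path without threads is a branch, so it remains to find a thread when $c$ is a branch and $w\in W_c$. For $s\in c$ let $v_s$ be the support of $w_s$. It is nonempty, as $w_s(1)=1$. For $s\le t$ we have $v_s\subseteq\pi_{ts}[v_t]$. So $|v_s|$ is nondecreasing along $c$, and since $\theta$ has uncountable cofinality, it is constant on a final segment. On that segment $\pi_{ts}$ maps $v_t$ bijectively onto $v_s$, and we get a thread.
\end{proof}

\subsection{The algebra}
The paths form a closed, hence compact, subspace $\mathcal P$ of $\{0,1\}^T$. Let $\Lambda$ be the set of ordinals $\beta\le\theta$, where each $\beta<\theta$ is isolated and the intervals $[\beta,\theta]$, $\beta<\theta$, form a base at $\theta$. Define the Tychonoff space
\[
X=\{(c,\beta,w)\in\mathcal P\times\Lambda\times\F^B\mid w\in W_c\}.
\]
For $\alpha<\theta$ define a continuous retraction of $X$ by
\[
r_\alpha(c,\beta,w)=\bigl(c\cap T_{\le\alpha},\ \min(\beta,\alpha),\ w^\alpha\bigr),
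\]
where $w^\alpha$ agrees with $w$ on the sets $B_s$, $s\in T_{\le\alpha}$, and is $0$ elsewhere. Then $r_\alpha r_\gamma=r_\alpha$ for $\alpha\le\gamma$. Each basic open set $O$ of $X$ satisfies $r_\alpha^{-1}O=O$ for all sufficiently large $\alpha$. Finally put
\[
A_\alpha=\{f\in\CC(X)\mid f=f\circ r_\alpha\}\cong\CC(r_\alpha[X]),
\qquad A(Y)=\bigcup_{\alpha<\theta}A_\alpha.
\]
The union is increasing, so $A(Y)$ is a function algebra on $X$.

The first half of the following proof uses the $\Delta$-system method for factoring functions on products; compare \cite{NU}.

\begin{proof}[Proof of Theorem \ref{coding}]
Suppose first that every branch carries a thread, so that every $W_c$ is dense. We claim that for any family $(U_\alpha)_{\alpha\in J}$ of nonempty open subsets of $X$ with $|J|=\theta$, there is a $z\in X$ each of whose neighbourhoods meets $U_\alpha$ for $\theta$ many $\alpha$.

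Choose $c_\alpha$, $\beta_\alpha$ and $\sigma_\alpha$ such that $U_\alpha$ contains all points $(c_\alpha,\beta_\alpha,w)\in X$ with $w\in[\sigma_\alpha]$. By the $\Delta$-system lemma we may shrink $J$, keeping $|J|=\theta$, so that the domains of the $\sigma_\alpha$ are pairwise disjoint outside a common root, on which all $\sigma_\alpha$ have the same restriction $\sigma$. We may also assume that the $\beta_\alpha$ are all equal to some $\beta$, or else are pairwise distinct, in which case we put $\beta=\theta$. In both cases each neighbourhood of $\beta$ omits $\beta_\alpha$ for fewer than $\theta$ indices. By compactness there is a $c\in\mathcal P$ each of whose neighbourhoods contains $c_\alpha$ for $\theta$ many $\alpha$. Pick $w\in W_c\cap[\sigma]$ and put $z=(c,\beta,w)$. If $O_1\times O_2\times[\sigma']$ is a neighbourhood of $z$, then $(c_\alpha,\beta_\alpha)\in O_1\times O_2$ for $\theta$ many $\alpha$. For all but finitely many of these, $\sigma'\cup\sigma_\alpha$ is a function, and then $W_{c_\alpha}$ meets $[\sigma'\cup\sigma_\alpha]$. This proves the claim.

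Suppose now that $f\in\CC(X)\setminus A(Y)$. For some $\varepsilon>0$ the open set
\[
U_\alpha=\{x\in X\mid|f(x)-f(r_\alpha x)|>\varepsilon\}
\]
is nonempty for $\theta$ many $\alpha<\theta$. Take $z$ as in the claim, and a basic neighbourhood $O$ of $z$ on which $f$ varies by less than $\varepsilon$. There is an $\alpha$ such that $r_\alpha^{-1}O=O$ and $O$ contains a point $x\in U_\alpha$. Then both $x$ and $r_\alpha x$ lie in $O$, a contradiction. Hence $A(Y)=\CC(X)$.

\smallskip
Suppose next that a branch $b=\{s_\gamma\mid\gamma<\theta\}$, with $s_\gamma$ on level $\gamma$, carries no thread. Put
\[
G=\{(c,\beta,w)\in X\mid\beta<\theta,\ s_\beta\in c\},\qquad
N_\gamma=\{(c,\beta,w)\in X\mid s_\gamma\notin c\}.
\]
On $N_\gamma\cap G$ we have $\beta<\gamma$, and $[0,\gamma)$ is a discrete clopen subset of $\Lambda$. Hence the characteristic functions of $N_\gamma$ and $N_\gamma\cap G$ belong to $A_\gamma$.

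We show that every $\xi\in\upsilon A(Y)$ has $\xi(\chi_{N_\gamma})=1$ for some $\gamma$. Otherwise all these values are $0$. For $d\in B$ let $f_d\in A(Y)$ be the $\{0,1\}$-valued coordinate function at $d$, and define $w\in\F^B$ by $w(d)=\xi(f_d)$. Let $s=s_\gamma$. A countable subset $D$ of $D_s$ lies in the span of $1$ and countably many basis elements $d$. On the corresponding $f_d$ and on $\chi_{N_\gamma}$, the map $\xi$ agrees with evaluation at some $(c',\beta',w')\in X$. Then $s\in c'$, so $w'_s$ is finite, and it agrees with $w_s$ on $D$. By Lemma \ref{ulam}, $w_s$ is finite. Thus $w\in W_b$, contradicting Lemma \ref{dense}.

So $G$ is locally in $A(Y)$. Given $\alpha<\theta$, let $c=\{s_\gamma\mid\gamma\le\alpha\}$ and use Lemma \ref{dense} to pick $w\in W_c$. The points $(c,\alpha,w)\in G$ and $(c,\alpha+1,w)\notin G$ have the same image under $r_\alpha$. Hence $\chi_G\notin A(Y)$, and Proposition \ref{glue} completes the proof.
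\end{proof}

\section{The complexity of the characterization problem}

We can now prove that the bound in Proposition \ref{upper} is exact.

\begin{theorem}\label{main}
Let $\theta$ be a regular uncountable nonmeasurable cardinal. There is no $\Sigma^1_2(\theta)$ sentence $\Psi$ such that a function algebra is classical if and only if it satisfies $\Psi$.
\end{theorem}

\begin{proof}
Let $\Psi=\exists\bar R\,\forall\bar R'\,\psi$ be any $\Sigma^1_2(\theta)$ sentence, coded as an element of the level $V_\theta$ of the cumulative hierarchy. We shall find a function algebra which is classical if and only if it does not satisfy $\Psi$.

Put $M_\alpha=V_{\theta+1+\alpha}$ for $\alpha<\theta$, and $M=\bigcup_\alpha M_\alpha=V_{\theta+\theta}$, where the sums are ordinal sums. Every member of $M$ has nonmeasurable cardinality. The set $M$ is closed under power sets and under sequences of length less than $\theta$. Fix a well-ordering $\lhd$ of $M$ and consider the structure
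\[
\mathcal M=(M,\in,\lhd,\theta,\tau,\Psi),
\]
whose three constants lie in $M_0$. Let $\rho_n(S,P,x)$, $n\in\N$, be a recursive list of all first-order formulas in its language with two additional unary predicates $S,P$ and one free variable $x$.

\smallskip
\emph{Step 1: there are function algebras $A^n$ such that}
\begin{equation}\label{reduction}
A^n\text{ is classical}\quad\Longleftrightarrow\quad\mathcal M\models\forall S\,\exists P\,\rho_n(S,P,n).
\end{equation}
Let $T=\bigcup_{\alpha<\theta}\{0,1\}^{M_\alpha}$, ordered by extension. It satisfies the assumption of Section \ref{trees}, and its branches correspond to the subsets $S$ of $M$.

Introducing a relation symbol for each subformula, we can effectively put $\exists P\,\rho_n(S,P,n)$ in Skolem normal form
\[
\exists\bar Q\;\forall\bar x\;\exists\bar y\;\rho^0_n(S,\bar Q,n,\bar x,\bar y).
\]
Here $\bar Q$ is a finite string of finitary relation symbols, $\bar x$ and $\bar y$ have finite lengths $k$ and $l$, and $\rho^0_n$ is quantifier-free. For a node $s$ of level $\alpha$, viewed as a subset of $M_\alpha$, let $Y^n_s$ be the set of pairs $(\bar Q,g)$ such that
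\begin{enumerate}[(i)]
\item $\bar Q$ is a string of relations on $M_\alpha$ of the right arities, and $g\colon M_\alpha^k\to\theta$;
\item whenever $g(\bar x)\le\alpha$, there is a $\bar y\in M^l_{g(\bar x)}$ for which $\rho^0_n(s,\bar Q,n,\bar x,\bar y)$ holds.
\end{enumerate}
This set is nonempty, since $g$ can be the constant $\alpha+1$, and it belongs to $M$. As $\rho^0_n$ is quantifier-free, restriction to a lower level preserves (ii). So $Y^n$ is a system over $T$.

A thread along the branch $S$ is a string $\bar Q$ of relations on $M$ together with a function $g\colon M^k\to\theta$ such that every $\bar x$ has a witness $\bar y\in M^l_{g(\bar x)}$. Such a pair exists exactly when $\mathcal M\models\exists P\,\rho_n(S,P,n)$. Let $A^n=A(Y^n)$, where each $B_s$ in the construction is the $\lhd$-least possible choice. Theorem \ref{coding} gives \eqref{reduction}.

\smallskip
\emph{Step 2: a copy of $A^n$ is first-order definable in $\mathcal M$, uniformly in $n$.}
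Omit from the points of $r_\alpha[X]$ the coordinates on levels above $\alpha$, which are all zero, and call the resulting space $X_\alpha$. It is explicitly defined from $T_{\le\alpha}$ and the sets $Y^n_s$, $(Y^n)'_s$, $D_s$ and $B_s$ for $s\in T_{\le\alpha}$. These objects, the space $X_\alpha$, its topology and $\CC(X_\alpha)$ all have rank less than $\theta+1+\alpha+\omega$. Their definitions, including the recursion that selects the $B_s$, can therefore be carried out in $\mathcal M$ with $n$ and $\alpha$ as parameters. The same holds for the maps $X_\gamma\to X_\alpha$ induced by $r_\alpha$ for $\alpha\le\gamma$.

Represent $f\in A^n$ by the pair $(\alpha,f')$, where $\alpha$ is least with $f=f\circ r_\alpha$ and $f'\in\CC(X_\alpha)$ is the function induced by $f$. The set of these pairs is definable. So is the action of $\tau$ on it, since an operation is computed pointwise after pulling its arguments back to a common $X_\gamma$.

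\smallskip
\emph{Step 3: diagonalization.}
Sequences of length less than $\theta$ from this copy of $A^n$ belong to $M$. Hence an interpretation of $\bar R$ in $A^n$ is coded by one subset $S$ of $M$. Likewise, one subset $P$ of $M$ can code an interpretation of $\bar R'$ together with a set $\mathrm{Tr}$ of pairs, each consisting of a subformula of $\psi$ and an assignment to its free variables. Tarski's recursive truth conditions for $\mathrm{Tr}$ form a first-order statement about $(\mathcal M,S,P,n)$. For given interpretations, exactly one set $\mathrm{Tr}$ satisfies them.

Let $\rho(S,P,x)$ say the following: $S$ codes an interpretation of $\bar R$ in $A^x$, and if $P$ codes an interpretation of $\bar R'$ and a set $\mathrm{Tr}$ satisfying the truth conditions, then $\mathrm{Tr}$ declares $\psi$ true. For every $n$,
\[
A^n\models\Psi\quad\Longleftrightarrow\quad\mathcal M\models\exists S\,\forall P\,\rho(S,P,n).
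\]
Choose $m$ with $\rho_m=\neg\rho$. By \eqref{reduction}, $A^m$ is classical if and only if $A^m\not\models\Psi$.
\end{proof}

Since $|\tau|\le2^{\aleph_0}$, Proposition \ref{upper} and Theorem \ref{main} both apply to $\theta=(2^{\aleph_0})^+$ and to every larger regular nonmeasurable cardinal.

\begin{corollary}
For each such $\theta$, the class of lattices isomorphic to some $\CC(X)$ is defined by a $\Pi^1_2(\theta)$ sentence and by no $\Sigma^1_2(\theta)$ sentence. The same holds for lattice-ordered groups, Riesz spaces and rings. In particular, none of these classes is defined by a Boolean combination of $\Sigma^1_1$ and $\Pi^1_1$ conditions of nonmeasurable length, even within the class of all $\CC(L)$.
\end{corollary}

\begin{remark}
The algebra $A(Y)$ contains the characteristic functions of a base of clopen subsets of $X$, so it is order dense in $\CC(X)$. By \cite[Theorem 3.2]{MC}, its universal completion is $\CC(\mathfrak B(\mathcal OX))$, where $\mathcal OX$ is the frame of open sets of $X$. Thus Theorem \ref{main} already holds for the function algebras that lie order densely in a classical one and share its universal completion.
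\end{remark}

\section{Characterizations of unrestricted length}

We now allow sentences of any length and ask for a characterization that quantifies only over elements. Throughout this section $\kappa$ is a regular uncountable cardinal. The compactness argument at the start of the next proof is the standard one for $\omega_1$-strongly compact cardinals; compare \cite{BM}.

\begin{lemma}\label{limit}
Let $\kappa$ be $\omega_1$-strongly compact. Let $(H_i,p_{ji})$ be a $\kappa$-directed inverse system of realcompact spaces, with limit $H$ and projections $p_i\colon H\to H_i$.
\begin{enumerate}[\rm(1)]
\item If $E\subseteq H_i$ is an $F_\sigma$ set and $p_i^{-1}E=\emptyset$, then $p_{ji}^{-1}E=\emptyset$ for some $j\ge i$.
\item Every $F\in\CC(H)$ equals $F'\circ p_i$ for some $i$ and some $F'\in\CC(H_i)$.
\end{enumerate}
Consequently $\CC(H)$ is the direct limit of the $\CC(H_i)$.
\end{lemma}

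\begin{proof}
We first show that $H\ne\emptyset$ if all $H_j$ are nonempty. Choose $x_j\in H_j$. The final segments of the index set generate a $\kappa$-complete filter, and we extend it to a countably complete ultrafilter $\mathcal U$. Any real function defined on a member of $\mathcal U$ is constant on a member of $\mathcal U$. Since $H_i$ is closed in a power of $\R$, the limit $y_i=\lim_{j\to\mathcal U}p_{ji}(x_j)$ exists in $H_i$. By continuity $(y_i)\in H$.

(1) For closed $E$, apply this to the system $(p_{ji}^{-1}E)_{j\ge i}$. The general case follows because the index set is $\omega_1$-directed.

(2) Every open cover of $H$ has a subcover of cardinality less than $\kappa$. Otherwise the complements of the unions of fewer than $\kappa$ members would form a $\kappa$-directed system of nonempty realcompact spaces with empty limit.

The preimages of cozero subsets of the $H_i$ form a base of $H$. So there is one index $i$ such that, for each $n\ge1$, the space $H$ is covered by the preimages of fewer than $\kappa$ cozero sets $O_{n,k}\subseteq H_i$, and $F$ maps $p_i^{-1}O_{n,k}$ into a compact interval $I_{n,k}$ of length $1/n$. Consider the sets $H_i\setminus\bigcup_kO_{n,k}$, and the sets $O_{n,k}\cap O_{m,l}$ for which $I_{n,k}\cap I_{m,l}=\emptyset$. These are fewer than $\kappa$ sets of type $F_\sigma$ with empty preimage in $H$. By (1) we may increase $i$ so that they are all empty. For $x\in H_i$, let $F'(x)$ be the unique point common to the intervals $I_{n,k}$ with $x\in O_{n,k}$. Then $F'$ is continuous and $F=F'\circ p_i$.

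The last assertion follows from (2) and from (1) applied to cozero sets.
\end{proof}

A category is \emph{locally $\kappa$-presentable} if it is cocomplete and every object is a $\kappa$-directed colimit of objects from a fixed set of $\kappa$-presentable ones. Equivalently, it is cocomplete and has a strong generator consisting of $\kappa$-presentable objects \cite[Theorem 1.20]{AR}. Varieties and quasivarieties given by a set of operations and implications involving fewer than $\kappa$ arguments and premises are examples.

\begin{theorem}\label{large}
Let $\kappa$ be a regular uncountable cardinal. TFAE:
\begin{enumerate}[\rm(1)]
\item $\kappa$ is $\omega_1$-strongly compact.
\item The classical $\tau$-algebras are the models of a sentence of $\LL_{\infty\kappa}$.
\item The classical $\tau$-algebras are the reducts of the models of a sentence of $\LL_{\infty\kappa}$ with additional relation symbols.
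\item Every function algebra that satisfies the same sentences of $\LL_{\infty\kappa}$ as some $\CC(X)$ is classical.
\item For every $\kappa$-directed family of topologies $\mathcal T_i$ on a set $X$, the algebra $\bigcup_i\CC(X,\mathcal T_i)$ is classical.
\item The category of realcompact spaces and continuous maps is dual to a locally $\kappa$-presentable category.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2): Let $A$ be a $\tau$-algebra and $a=(a_q)_{q\in\Q}$ a family in $A$. Call a subalgebra \emph{small} if it contains all the $a_q$ and is generated by fewer than $\kappa$ elements. Then $H(A,a)$ is the $\kappa$-directed inverse limit of the realcompact spaces $H(E,a)$, with $E$ small. Consider the following conditions.
\begin{enumerate}
\item[(a$'$)] For every small $E$, the set $H(E,a)$ separates the elements of $E$.
\item[(b$'$)] For every small $E$ and every $F\in\CC(H(E,a))$ there are a small $E'\supseteq E$ and an $f\in E'$ such that $\xi(f)=F(\xi|_E)$ for all $\xi\in H(E',a)$.
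\end{enumerate}
We compare them with (a) and (b) of Proposition \ref{upper}. Clearly (a) implies (a$'$). The converse follows from Lemma \ref{limit}\,(1), applied to the cozero set $\{\xi\mid\xi(f)\ne\xi(g)\}$. By Lemma \ref{limit}\,(2), (b$'$) implies (b). If (b) holds and $E,F$ are given, some $f\in A$ satisfies $\xi(f)=F(\xi|_E)$ on $H(A,a)$. By Lemma \ref{limit}\,(1) this identity already holds on some $H(E',a)$, so (b$'$) holds.

Thus $A$ is classical if and only if (a$'$) and (b$'$) hold for some $a$. The isomorphism type of a small subalgebra, with $a$ and a string of generators marked, is described by a quantifier-free formula of $\LL_{\infty\kappa}$. There is only a set of such types. Condition (a$'$) forbids some of them. Condition (b$'$) says, for each type and each $F$, that every string realizing the type extends to a string realizing one of a specified set of types. Conjoining these statements and prefixing $\exists a$ gives the required sentence.

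\smallskip
(1)$\implies$(5): Put $H_i=\upsilon\CC(X,\mathcal T_i)$. These spaces are realcompact by \eqref{spec}, and they form an inverse system under restriction. By Remarks \ref{basic}\,(1) and Lemma \ref{limit}, the union is isomorphic to $\CC(\varprojlim H_i)$.

\smallskip
(1)$\implies$(6): Realcompact spaces are closed under limits of topological spaces, so the dual category is cocomplete. A closed subspace of a power of $\R$ is an intersection of zero sets, hence an equalizer of two maps between powers of $\R$. So $\R$ is a strong generator of the dual category. It is $\kappa$-presentable there by Lemma \ref{limit}.

\smallskip
Clearly (2) implies (3) and (4). For the rest of the proof we assume that (1) fails, and we refute (3)--(6). Fix a proper $\kappa$-complete filter $\mathcal F$ on a set $I$ that is contained in no countably complete ultrafilter.

\smallskip
\emph{Failure of} (4) \emph{and} (5). Let $\nu=2^\kappa$, and let $Z$ be the set of functions $\kappa\to\nu$, where a basic open set is obtained by fixing a proper initial segment. Any nonempty topological sum $W$ of copies of $Z$ has two properties. Intersections of fewer than $\kappa$ open sets are open. Also, each nonempty clopen set can be partitioned into $\mu$ nonempty open sets whenever $1\le\mu\le\nu$.

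Regard a string $\bar f$ in $\CC(W)$ of length $\gamma<\kappa$ as a map $W\to\R^\gamma$. Its fibres are clopen by the first property. Splitting them by the second, we obtain the following.
\begin{enumerate}
\item[$(*)$] If $\gamma'<\kappa$ and $R\subseteq\R^\gamma\times\R^{\gamma'}$ projects onto the range of $\bar f$, there is a string $\bar f'$ in $\CC(W)$ such that $(\bar f,\bar f')$ has range $R$.
\end{enumerate}

Let $X=I\times\{0,1\}\times Z$, with $I$ discrete. For $E\in\mathcal F$ put
\[
A_E=\{f\in\CC(X)\mid f(i,0,z)=f(i,1,z)\text{ for all }i\in E,\ z\in Z\},
\]
and let $A=\bigcup_{E\in\mathcal F}A_E$. Then $A_E\cong\CC(X_E)$, where the quotient $X_E$ of $X$ is again a sum of copies of $Z$. Pulling the topologies of the $X_E$ back to $X$ shows that $A$ is a union as in (5).

Suppose that a string in $A$ and a string in $\CC(X)$, of the same length less than $\kappa$, have the same range. Then they satisfy the same atomic formulas. Every string in $A$ of length less than $\kappa$ lies in some $A_E$. So by $(*)$, any extension of either string by fewer than $\kappa$ terms is matched by an extension of the other with the same range. By induction on formulas, $A$ and $\CC(X)$ satisfy the same sentences of $\LL_{\infty\kappa}$.

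Now let $G=I\times\{0\}\times Z$. For $\xi\in\upsilon A$, the ultrafilter on $I$ given by Remarks \ref{basic}\,(2) does not contain $\mathcal F$. Hence $\xi(\chi_N)=1$ for $N=(I\setminus E)\times\{0,1\}\times Z$ and some $E\in\mathcal F$. Moreover $\chi_{N\cap G}\in A_E$. Thus $G$ is locally in $A$. But $\chi_G\notin A$, because $\emptyset\notin\mathcal F$. By Proposition \ref{glue}, $A$ is not classical.

\smallskip
\emph{Failure of} (3). Suppose that $\psi$ is a sentence as in (3). By Usuba's theorem there is a regular $\lambda\ge\kappa$ on which every countably complete ultrafilter contains a bounded set. Choose an infinite cardinal $\mu=\mu^\lambda$ at least as large as the number of subformulas of $\psi$. Let $X=\lambda\times\mu^+$ be discrete. Expand $\CC(X)$ to a model of $\psi$, and fix Skolem functions for the subformulas of $\psi$. There are at most $\mu$ of them, and their arities are less than $\kappa$.

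We choose recursively an increasing chain $(E_\alpha)_{\alpha<\lambda}$ of function algebras on $X$ of cardinality at most $\mu$, closed under the Skolem functions, and points $z_\alpha\in\mu^+$. Let $E_0$ contain all functions of the first coordinate. Since $|E_\alpha|\le\mu$, we can choose $z_\alpha$ so that the characteristic function of $G_\alpha=\{(\beta,z_\beta)\mid\beta\le\alpha\}$ is not in $E_\alpha$. We put that function into $E_{\alpha+1}$.

The union $A$ of the chain is a function algebra closed under the Skolem functions. With the induced relations it satisfies $\psi$, so it is classical. By Remarks \ref{basic}\,(2) and the choice of $\lambda$, the sets $N_\alpha=[0,\alpha]\times\mu^+$ witness that $G=\bigcup_\alpha G_\alpha$ is locally in $A$. By Proposition \ref{glue}, $\chi_G\in E_\alpha$ for some $\alpha$. Then $\chi_{G_\alpha}=\chi_G\chi_{N_\alpha}\in E_\alpha$, a contradiction.

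\smallskip
\emph{Failure of} (6). Suppose that (6) holds. Some space $W$ with two distinct points is $\kappa$-presentable in the dual category, since an inverse limit of spaces with at most one point has at most one point. Let $U$ be the realcompactification of the discrete space $I$, that is, the space of countably complete ultrafilters on $I$. The nonempty clopen sets $U_E=\{\mathcal U\in U\mid E\in\mathcal U\}$, $E\in\mathcal F$, have empty intersection. Let $H_E$ consist of two copies of $U$ glued along $U_E$. These realcompact spaces form a $\kappa$-directed inverse system. Its limit is $U\times\{0,1\}$, because the open sets $U\setminus U_E$ cover $U$. A map to $W$ that sends the two copies to two distinct points factors through no $H_E$. This contradicts the choice of $W$.
\end{proof}

\begin{corollary}
The lattices, the Riesz spaces or the rings $\CC(X)$ can be axiomatized by a set of infinitary first-order sentences if and only if an $\omega_1$-strongly compact cardinal exists. If a strongly compact cardinal is consistent with ZFC, the existence of such an axiomatization is therefore independent of ZFC.
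\end{corollary}

\begin{proof}
A set of infinitary sentences is equivalent to one sentence of $\LL_{\infty\kappa}$ for any sufficiently large regular $\kappa$, and $\omega_1$-strong compactness passes to larger cardinals. So the first assertion follows from Theorem \ref{large}. For the second, recall that the constructible universe has no measurable cardinal.
\end{proof}

\begin{remarks}
(1) The refutation of (6) did not use cocompleteness. Hence ``locally $\kappa$-presentable'' can be replaced by ``$\kappa$-accessible'' in Theorem \ref{large}.

\smallskip
\noindent(2) If there are no measurable cardinals, Theorem \ref{main} excludes $\Sigma^1_2$ characterizations of every length. If there is an $\omega_1$-strongly compact cardinal, Theorem \ref{large} gives a characterization with no quantifiers over relations at all. In the remaining case Theorem \ref{large} excludes $\Sigma^1_1$ characterizations of every length, but we do not know whether a $\Sigma^1_2(\theta)$ characterization can exist for some $\theta$ at or above the first measurable cardinal.
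\end{remarks}

\end{document}
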